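\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{conclusion}{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notations}{Notations}
\newtheorem{example}{Example}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\D}{\mathbf D}
\newcommand{\mon}{\mathfrak C}

\begin{document}
\title{The compactness problem for automorphism quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L(Q^\psi)$ be first order logic with a quantifier over the automorphisms of definable models of a sentence $\psi$. Assuming diamonds, the statements ``$L(Q^\psi)$ is compact'' are, up to equivalence, exactly the $\Pi_3$ statements of set theory. For one sentence $\psi$, ZFC proves that $L(Q^\psi)$ is compact if and only if $V=L$. Thus Shelah's problem of characterizing the compact automorphism quantifiers has no absolute solution.
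\end{abstract}

\section{Introduction}

The cardinals in which a first order sentence has a rigid model can form essentially any $\Sigma^1_2$ class [Sh-56]. Shelah regarded this as a negative answer for model theory, and proposed to change the question [Sh-702, \S3]. For a first order sentence $\psi$, let $L(Q^\psi)$ be first order logic with variables $f$ for unary functions and with one more way of forming formulas:
\begin{quote}
``the formulas $\bar\theta$ define a model of $\psi$, and this model has an automorphism $f$ such that $\varphi(f)$''.
\end{quote}
Here $f$ is extended by the identity outside the defined model. Shelah's problem is to determine the sentences $\psi$ for which $L(Q^\psi)$ is compact. He expected compactness whenever the models of $\psi$ are complicated enough.

For trivial $\psi$ one gets second order logic. For Boolean algebras and for ordered fields, compactness follows from diamonds ([Sh-72], [RS], [Sh-107]; see [MS, \S1]), and Mekler and Shelah proved it in ZFC for ordered fields [MS]. In these works, and in [Sh-482], set theoretic hypotheses are tools which one tries to eliminate. The failures of compactness in [Sh-56] and [KH] are theorems of ZFC. We know of no earlier $\psi$ for which compactness was shown to be independent.

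We answer two questions:\\
1) Can the compactness of $L(Q^\psi)$ be characterized by a condition on $\psi$ which does not depend on the universe of set theory?\\
2) If not, which statements of set theory can it express?

Let $\D_\lambda$ say that $\lambda$ is regular and uncountable, and that $\diamondsuit_\lambda$ and $\diamondsuit(\{\delta<\lambda^+:\cf\delta=\lambda\})$ hold. This is the hypothesis of the classical results as stated in [MS]. Let $\D$ say that $\D_\lambda$ holds for all large enough successor cardinals $\lambda$. It follows from $V=L$ [J]. For every $\Pi_3$ sentence $\Phi$ of set theory we find $\psi$ such that ZFC proves
\[
\Phi\wedge\D\ \Longrightarrow\ L(Q^\psi)\text{ is compact}\ \Longrightarrow\ \Phi .
\]
Compactness is itself a $\Pi_3$ statement, so under $\D$ this answers 2) completely. We do not know whether $\D$ can be omitted. Taking $\Phi$ to be $V=L$ gives an equivalence in ZFC alone, and a negative answer to 1).

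In section 2 we build generic $\lambda$-saturated models. The method, preserving indiscernibility along stationary sets, is Shelah's [Sh-72], and our invariant types are his notions of bigness [Sh-107], [Sh-482]. In section 3 we show that certain locally definable sets in these models are definable. In section 4 we express the boundedness of a second order spectrum by a condition which mentions true finiteness. In section 5 we construct $\psi$. Its models are double covers with parity constraints, a device familiar from [CFI], on which suitable ultrafilters act as automorphisms. Every ultrafilter is complete for a standard number of sets, but in a generic model completeness for a nonstandard number implies definability. This is how automorphisms detect true finiteness. Section 6 contains the characterization.

Below, $T$ is a complete theory and $\mon$ is its monster model. We work in $T^{eq}$, so finite tuples count as elements. $M$ and $N$ are elementary submodels of $\mon$. \emph{Definable} means definable with parameters, and \emph{small} means of cardinality less than $\lambda$. \emph{Finite} always means really finite. For $\bar b=\langle b_n:n<\omega\rangle$, the set of formulas in $x$ saying that $\bar b$ is indiscernible over $A\cup\{x\}$ is denoted by $\Ind(\bar b/Ax)$.

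\section{Building a generic $\lambda$-saturated model}

Here and in section 3 we assume $\D_\lambda$ and $|T|<\lambda$. In particular $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.

\begin{definition}
An \emph{$A$-invariant type} is a consistent, possibly incomplete, set $\pi(x)$ of formulas over $\mon$ which is preserved by all automorphisms of $\mon$ over $A$.
\end{definition}

\begin{definition}
Let $\mathcal R$ be a set of triples $(\chi(x),b_0,b_1)$, where $\chi$ is a formula over $B$ and $b_0,b_1\in B$. We call $\mathcal R$ \emph{dense in $B$} if there are a small $A\subseteq B$ and an $A$-invariant type $\pi(x)$ with the following property. For every small $A'$ with $A\subseteq A'\subseteq B$ and every complete type $p(x)$ over $A'$ consistent with $\pi$, there are $(\chi,b_0,b_1)\in\mathcal R$ and an $\omega$-sequence $\bar b$ in $B$ beginning with $b_0,b_1$ such that
\[
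p\cup\pi\cup\{\chi\}\cup\Ind(\bar b/A'x)
\]
is consistent.
\end{definition}

When checking density we may enlarge $A'$, because $p$ extends to a complete type over the larger set which is consistent with $\pi$.

\begin{definition}
$N$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] If $\pi$ is invariant over a small subset of $N$, and $B\subseteq N$ has cardinality at most $\lambda$, then the restriction of $\pi$ to $B$ is realized in $N$.
\item[(G2)] If $\mathcal R$ is dense in $N$, there are $c\in N$ and $(\chi^i,b^i_0,b^i_1)\in\mathcal R$, for $i<\lambda$, such that:
\begin{enumerate}
\item[(a)] $N\models\chi^i(c)$ for all $i$;
\item[(b)] $b^i_0$ and $b^i_1$ have the same type over $\{b^j_0,b^j_1:j<i\}$;
\item[(c)] no set definable in $N$ contains exactly one of $b_0^i,b_1^i$ for every $i$.
\end{enumerate}
\end{enumerate}
\end{definition}

A type over $A$ is $A$-invariant. Hence any subset of $\mon$ satisfying (G1) is a $\lambda$-saturated model.

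\begin{theorem}\label{generic}
$T$ has a generic model.
\end{theorem}

The proof uses a fact and a claim.

\begin{fact}\label{ad}
There are stationary sets $S_\alpha\subseteq\lambda$, for $\alpha<\lambda^+$, with pairwise bounded intersections.
\end{fact}

Indeed, fix a $\diamondsuit_\lambda$-sequence, and for each subset of $\lambda$ take the set of ordinals at which it is guessed.

\begin{claim}\label{ramsey}
Let $\pi(x)$ be $A$-invariant, let $p(x)$ and $\theta(x,y)$ be over $A$, and let $\bar b$ be indiscernible over $A$. If $p\cup\pi\cup\{\theta(x,b_n):n<\omega\}$ is consistent, then it is consistent with $\Ind(\bar b/Ax)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ramsey}]
Extend the given set to a complete type $\mathfrak p$ over $\mon$. Consider a finite part of $\Ind(\bar b/Ax)$, involving only $b_0,\dots,b_{m-1}$. By Ramsey's theorem there are $n_0<\dots<n_{m-1}$ such that $\mathfrak p$ contains this part with $b_{n_j}$ in place of $b_j$. Apply to $\mathfrak p$ an automorphism over $A$ taking each $b_{n_j}$ to $b_j$. The image contains $p$, $\pi$, the formulas $\theta(x,b_j)$ for $j<m$, and the finite part. The claim follows by compactness.
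\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We choose elements $c_\alpha$ for $\alpha<\lambda^+$. Put $B_\alpha=\{c_\beta:\beta<\alpha\}$ and $N=B_{\lambda^+}$. Through the indices, a set of triples over $N$ is coded by a subset of $\lambda^+$. So diamond supplies, at each $\delta$ of cofinality $\lambda$, a set $\mathcal R_\delta$ of triples over $B_\delta$, in such a way that every $\mathcal R$ restricts to $\mathcal R_\delta$ stationarily often. Call $\delta$ \emph{active} if $\cf\delta=\lambda$ and $\mathcal R_\delta$ is dense in $B_\delta$. At an active stage $\delta$ we also choose $\omega$-sequences $\bar b^{\delta,i}$ in $B_\delta$, for $i\in S_\delta$. We maintain:
\begin{enumerate}
\item[$(*)_\alpha$] if $\delta<\alpha$ is active and $d$ is a finite subset of $B_\alpha$, then $\bar b^{\delta,i}$ is indiscernible over $d$ for all $i\in S_\delta$ outside a nonstationary set.
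\end{enumerate}
This is automatically preserved at limit stages.

At stage $\alpha$ we use a small $A\subseteq B_\alpha$ and an $A$-invariant type $\pi$. If $\alpha$ is active, they witness the density of $\mathcal R_\alpha$. At the other stages we use bookkeeping, so that every type invariant over a small subset of $N$ occurs unboundedly often. This is possible because there are at most $2^\lambda=\lambda^+$ such types.

By Fact \ref{ad} and regularity, we can remove bounded parts from the sets $S_\delta$, for active $\delta<\alpha$, and get sets $S'_\delta$ which are disjoint from each other and from $S_\alpha$. We construct an increasing continuous sequence $\langle A_i:i<\lambda\rangle$ of small sets, with $A_0=A$ and with union $B_\alpha$. Along with it we construct an increasing continuous sequence of complete types $p_i$ over $A_i$, each consistent with $\pi$. There are two requirements.
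\begin{enumerate}
\item[(i)] If $\alpha$ is active and $i\in S_\alpha$, apply density to $p_i$. This gives a triple $(\chi^i,b_0^i,b_1^i)$ and a sequence $\bar b^{\alpha,i}$. We put $\chi^i$ and $\Ind(\bar b^{\alpha,i}/A_ix)$ into $p_{i+1}$.
\item[(ii)] If $i\in S'_\delta$ and $\bar b^{\delta,i}$ is indiscernible over $A_i$, we put $\Ind(\bar b^{\delta,i}/A_ix)$ into $p_{i+1}$. Claim \ref{ramsey} allows this.
\end{enumerate}
Let $c_\alpha$ realize $\bigcup_i p_i$.

Let $\delta<\alpha$ be active. By $(*)_\alpha$ and Fodor's lemma, $\bar b^{\delta,i}$ is indiscernible over $A_i$ for all $i\in S_\delta$ outside a nonstationary set. Every finite subset of $B_{\alpha+1}$ lies in $A_i\cup\{c_\alpha\}$ for all large $i$. Hence (i) and (ii) give $(*)_{\alpha+1}$.

The bookkeeping gives (G1). Let $\mathcal R$ be dense in $N$. Over each $B_\alpha$ there are at most $\lambda$ pairs $(A',p)$ to consider. So for every $\delta$ of cofinality $\lambda$ in some club, the restriction of $\mathcal R$ is dense in $B_\delta$. Choose such a $\delta$ at which $\mathcal R$ is guessed. Then $c_\delta$ and the triples chosen in (i) satisfy (a) and (b), and (c) follows from $(*)_{\lambda^+}$.
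\end{proof}

\section{Definability in a generic model}

Throughout this section $N$ is generic, and definability refers to $N$. We prove three lemmas. The first is the main tool.

\begin{definition}
Let $\pr$ be a definable map on a definable set $E$. A \emph{transversal} is a subset of $E$ on which $\pr$ is injective. A uniformly definable family of sets $E_x\subseteq E$ is \emph{free} if every finite transversal is contained in some $E_c$.
\end{definition}

\begin{fact}[Neumann's lemma]\label{neumann}
A finite set disjoint from $\acl(A)$ can be moved off any given finite set by an automorphism over $A$. If $a\notin\acl(A)$, then every small set $B$ has a conjugate $B'$ over $A$ with $a\notin\acl(AB')$.
\end{fact}

\begin{claim}\label{big}
For a free family defined over $A$ there is an $A$-invariant type $\pi(x)$ with the following property. Suppose that $A'\supseteq A$ is small, that $p$ is a complete type over $A'$ consistent with $\pi$, and that $h$ is a transversal with $\pr(h)\cap\acl(A')=\emptyset$. Then $p\cup\pi\cup\{e\in E_x:e\in h\}$ is consistent.
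\end{claim}

\begin{proof}[Proof of Claim \ref{big}]
Work in $\mon$. Call $\varphi(x)$ \emph{negligible} if there is $n$ such that, for every finite set $K$, some transversal $h$ with $|h|\le n$ and $\pr(h)\cap K=\emptyset$ makes $\varphi(x)\wedge h\subseteq E_x$ inconsistent. A disjunction of two negligible formulas is negligible, since we can choose the two transversals with disjoint projections and take their union. By freeness, $x=x$ is not negligible. So the negations of the negligible formulas form an $A$-invariant type $\pi$, and a formula is consistent with $\pi$ exactly when it is not negligible.

Suppose that the conclusion fails. We may assume that $h$ is finite and that $\varphi\wedge h\subseteq E_x$ is negligible for some $\varphi\in p$. By compactness there is a finite transversal $h'$, with projection disjoint from $\acl(A')\cup\pr(h)$, such that $\varphi\wedge(h\cup h'\subseteq E_x)$ is inconsistent. By Fact \ref{neumann}, the conjugates of $h\cup h'$ over $A'$ show that $\varphi$ is negligible, a contradiction.
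\end{proof}

\begin{lemma}\label{local}
Let $(E_x)$ be free and let $U\subseteq E(N)$. If $U\cap E_c$ is definable for every $c\in N$, then $U\setminus\pr^{-1}(K)$ is definable for some finite $K$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
All small models below contain the parameters of the family. We first find a small $M\prec N$ such that, for $e\in E(N)$ with $\pr(e)\notin M$, membership in $U$ depends only on $\tp(e/M)$.

Suppose that there is none. Let $\mathcal R$ consist of the triples $(e_0\in E_x\wedge e_1\in E_x,\ e_0,\ e_1)$ in which exactly one of $e_0,e_1$ is in $U$. We show that $\mathcal R$ is dense, using $\pi$ from Claim \ref{big}. Let $p$ be a complete type over a small $M\prec N$, consistent with $\pi$. Choose $e\in U$ and $e'\notin U$ with the same type over $M$ and with projections outside $M$. Take a global coheir of this type, and a Morley sequence $e_1,e_2,\dots$ of it over $Mee'$ in $N$. Choose $e_0\in\{e,e'\}$ so that exactly one of $e_0,e_1$ is in $U$. The sequence $\bar e=\langle e_n:n<\omega\rangle$ is indiscernible over $M$. Its projections lie outside $M$, and they are distinct by finite satisfiability. By Claims \ref{big} and \ref{ramsey},
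\[
p\cup\pi\cup\{e_n\in E_x:n<\omega\}\cup\Ind(\bar e/Mx)
\]
is consistent. Thus $\mathcal R$ is dense. For $c$ as in (G2), the definable set $U\cap E_c$ contradicts (c). So $M$ exists.

Let $\mathcal S$ be the closed set of types over $M$ of elements of $E$ with projection outside $M$. By freeness and saturation there is $c\in N$ such that $E_c$ meets every $M$-definable subset of $E$ with infinite projection. Then every type in $\mathcal S$ is realized in $E_c(N)$. The types in $\mathcal S$ realized in $U\cap E_c$, and those realized in $E_c\setminus U$, form two closed sets. By the choice of $M$ they partition $\mathcal S$. Hence there is an $M$-definable $Y\subseteq E$ with $\pr(U\mathbin\triangle Y)\subseteq M$.

Suppose that this projection is infinite. By saturation some $E_{c'}$ contains an infinite transversal lying in $U\mathbin\triangle Y$. Then the projection of $(U\mathbin\triangle Y)\cap E_{c'}$ is an infinite definable set contained in $M$. This contradicts $\lambda$-saturation, so we can take $K=\pr(U\mathbin\triangle Y)$.
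\end{proof}

A \emph{set structure} is a structure $(H,\in)$ satisfying extensionality, the existence of $\emptyset$, and the existence of $x\cup\{y\}$. We identify an element of $H$ with the collection of its members, and call such collections \emph{coded}. A set structure is infinite and has ordered pairs, and all its finite subsets are coded. The next lemma is a version of Shelah's theorem on Boolean algebras [Sh-72], [Sh-107]. We prove it because we need it in the same model as Lemma \ref{local}.

\begin{lemma}\label{base}
Every isomorphism $f:H\to H'$ between definable set structures is definable.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{base}]
All small models below contain the parameters defining $H$ and $H'$. We first find a small $M\prec N$ such that $a\in\acl(Mf(a))$ for all $a\in H$.

Suppose that there is none. On $E=H\times\{0,1\}$, with the first projection, the sets
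\[
E_x=\{(a,1):a\in x\}\cup\{(a,0):a\notin x\}\qquad(x\in H)
\]
form a free family. Here and below $E_x$ is empty for the unspecified values of $x$. Let $\pi$ be given by Claim \ref{big}. We show that the triples
\[
\bigl(x\in H\wedge\neg(a_0\in x\leftrightarrow a_1\in x),\ f(a_0),\ f(a_1)\bigr)
\]
form a dense set. Let $p$ be a complete type consistent with $\pi$, over a small model $M$ which we may assume closed under $f^{-1}$. Choose $a_0$ and $b_0=f(a_0)$ with $a_0\notin\acl(Mb_0)$. Then $b_0\notin M$. By Fact \ref{neumann} and saturation, $b_0$ begins a nonconstant $M$-indiscernible sequence $\bar b$ in $N$ with $a_0\notin\acl(M\bar b)$. Put $a_1=f^{-1}(b_1)$, so $a_1\ne a_0$. By Claim \ref{ramsey}, $p\cup\Ind(\bar b/Mx)$ extends to a complete type over $\acl(M\bar b)$ consistent with $\pi$. If $a_1\in\acl(M\bar b)$, this type decides whether $a_1\in x$, and Claim \ref{big} lets us make the opposite decision for $a_0$. Otherwise Claim \ref{big} lets us make both decisions. This proves density. For $c$ as in (G2), the set $f(c)$ contradicts (c).

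Applying the same argument to $f^{-1}$, we get a small $M$ over which $a$ and $f(a)$ are interalgebraic for all $a\in H$. There is an infinite coded set $z$ such that $a'\notin\acl(Ma)$ for all distinct $a,a'\in z$. Indeed, this is a partial type over $M$, and it is finitely satisfied by finite parts of a nonconstant $M$-indiscernible sequence in $H$.

For $a\in z$, the element $f(a)$ is the only member of $f(z)$ in $\acl(Ma)$. So if $\theta(a,y)$ is a formula over $M$ with a bounded number of solutions $y$ for each $a$, then
\[
a\in z\ \wedge\ y\in f(z)\ \wedge\ \theta(a,y)
\]
defines a restriction of $f$. The domains of these restrictions cover $z$, and by saturation finitely many of them do. Thus $f$ is definable on $z$.

Finally let $E=z\times H\times H'$, with the first projection. For a coded function $x$ let $E_x=\{(d,a,a')\in E:x(d)=a\}$. This family is free. Let $U=\{(d,a,f(a)):d\in z,\ a\in H\}$. On $E_x$, membership in $U$ is defined by $a'=f(x)(f(d))$. By Lemma \ref{local}, $U$ is definable above some $d\in z$, so $f$ is definable.
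\end{proof}

\begin{lemma}\label{large}
If $Z\subseteq N$ lies in one sort and $|Z|>\lambda$, then some subset of $Z$ of cardinality $\lambda$ is not the intersection of $Z$ with a definable set.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{large}]
Let $A\subseteq N$ be small and put $\mu=|A|+|T|$. The statement that $(y_0,y_1)$ begins an $A$-indiscernible sequence is a conjunction of at most $\mu$ formulas. Each says that the pair begins a sequence of a given finite length which is indiscernible for finitely many given formulas. By Ramsey's theorem, each of them holds of some increasing pair from any infinite sequence. Well order $Z$. Since $|Z|>2^\mu$, the Erd\H os--Rado relation $(2^\mu)^+\to(\omega)^2_\mu$ shows that some pair of distinct elements of $Z$ satisfies all of them.

By saturation and Claim \ref{ramsey}, the triples $(x=x,b_0,b_1)$ with distinct $b_0,b_1\in Z$ therefore form a dense set, with $\pi$ empty. Apply (G2). By (b), all the elements $b_0^i,b_1^i$ are distinct. By (c), the set $\{b^i_0:i<\lambda\}$ is as required.
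\end{proof}

\section{The existence of a hierarchy}

Here and in section 5, $\vartheta$ is a sentence in the language $\{\in\}$, one conjunct of which says that there is an infinite ordinal. Put
\[
\Sp(\vartheta)=\{\alpha:(V_\alpha,\in)\models\vartheta\}.
\]
We describe a kind of external structure whose existence depends on this spectrum.

\begin{notations}
Let $H$ be a set structure with a distinguished element $q$. Assume that
\[
r=q\cup\mathcal P(q)\cup\mathcal P(q\times q)
\]
exists in the sense of $H$. Let $Z$ be any subset of $q$ or of $q\times q$, coded or not. A \emph{trace on $Z$} is a set $Z\cap x$ with $x\in r$.
\end{notations}

\begin{definition}\label{hier}
Let $\varepsilon$ and $\prec$ be binary relations on $q$, and let $I\subseteq r$. They need not be coded. Write $q_b=\{a:a\prec b\}$ and $\hat b=\{a:a\mathrel\varepsilon b\}$. The triple $(\varepsilon,\prec,I)$ is a \emph{hierarchy} if every member of $I$ is finite and the following hold.
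\begin{enumerate}
\item[(H1)] $\prec$ is a strict partial order with transitive incomparability, $\varepsilon$ is extensional, and $\hat b\subseteq q_b$ for all $b$.
\item[(H2)] If a partial function $g$ is a trace on $q\times q$, and $a\in q$, then some $\nu\in I$ contains $a$, and contains $g(b)$ whenever it contains $b$ and $g(b)\prec b$.
\item[(H3)] If $b\prec b'$ and $Y$ is a trace on $q_b$, then $Y=\hat a$ for some $a$ with $b\not\prec a$.
\item[(H4)] If $(q_b,\varepsilon)\models\vartheta$, there are $b',c$ with $b\prec b'\prec c$ such that:
\begin{enumerate}
\item[(i)] the restriction of $\varepsilon$ to $q_c$ is a trace on $q_c\times q_c$;
\item[(ii)] for every $d\prec c$ and every trace $Y$ on $q_d\times q_d$, the set
\[
\bigl\{a\in q_c:\ \hat a=\{u:(v,u)\in Y\}\text{ for some }v\in q_d\bigr\}
\]
is a trace on $q_c$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{lemma}\label{exists}
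A hierarchy exists in each of the following cases.\\
1) $\Sp(\vartheta)$ is empty and $q$ is infinite.\\
2) For some $\eta\ge\omega$ we have $\alpha+2\le\eta$ for all $\alpha\in\Sp(\vartheta)$, and $|q|>|V_\eta|$. Moreover there is a bijection from $V_\eta$ onto a set $Z\subseteq q$, such that the image of the membership relation is a trace on $Z\times Z$ and every subset of $Z$ is a trace on $Z$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exists}]
Let $\gamma$ be least with $|V_\gamma|\ge|q|$. Choose $W\subseteq V_\gamma$ of cardinality $|q|$ which includes $V_\beta$ for all $\beta<\gamma$. Then $W$ is transitive. Choose a bijection from $W$ onto $q$, extending the given one in case 2). Let $\varepsilon$ be the image of membership, and $\prec$ the image of the relation of having smaller rank. Let $I$ consist of the finite subsets of $q$.

(H1) is clear. For (H2), follow $g$ from $a$ as long as the rank decreases. Each $q_b$ is a copy of some $V_\beta$, and if $b\prec b'$ then $V_{\beta+1}\subseteq W$. This gives (H3). In case 1), (H4) is vacuous. In case 2), take $c$ of rank $\eta$, so that $q_c=Z$.
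\end{proof}

\begin{lemma}\label{none}
Let $\alpha\in\Sp(\vartheta)$ and $\lambda=|V_\alpha|^+$, and assume $\D_\lambda$ and $|T|<\lambda$. If $H$ is definable in a generic model $N$ and $q$ is infinite, then there is no hierarchy.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{none}]
We begin with an observation.
\begin{enumerate}
\item[$(\dagger)$] Suppose that $Z\subseteq q$ or $Z\subseteq q\times q$, that $|Z|\le\lambda$, and that the elements of $Z$ have distinct types over a small $A\subseteq N$. Then every $Y\subseteq Z$ is a trace on $Z$.
\end{enumerate}
We may assume that $H$ and $q$ are defined over $A$. Let $\pi(x)$ say that $x\in r$, that $x$ contains all conjugates over $A$ of elements of $Y$, and that it contains no conjugate of an element of $Z\setminus Y$. This is consistent, since finite sets are coded, and it is $A$-invariant. Now (G1) gives $(\dagger)$. In particular $(\dagger)$ applies to every small $Z$.

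Suppose that $(\varepsilon,\prec,I)$ is a hierarchy. If $a_0\succ a_1\succ\cdots$, then by saturation some coded function in $r$ takes each $a_n$ to $a_{n+1}$, and (H2) gives an infinite member of $I$. So $\prec$ is well founded. Let $\rho$ be its rank function and put $q^\beta=\{a:\rho(a)<\beta\}$. By (H1), $q_b=q^{\rho(b)}$. Identifying $(q,\varepsilon)$ with its transitive collapse, we have $q^\beta\subseteq V_\beta$. By (H3):
\begin{enumerate}
\item[$(\ddagger)$] if $q^\beta=V_\beta$, all subsets of $q^\beta$ are traces, and $\rho$ takes a value above $\beta$, then $q^{\beta+1}=V_{\beta+1}$.
\end{enumerate}
Since $|q|\ge\lambda>|V_\alpha|$, there is $b$ with $\rho(b)=\alpha$. By induction, $(\dagger)$ and $(\ddagger)$ give $q_b=V_\alpha$. Let $c$ be given by (H4), so $\rho(c)\ge\alpha+2$. One more application gives $q^{\alpha+1}=V_{\alpha+1}$. This set has cardinality $\lambda$.

Let $e\in r$ witness (H4)(i). By extensionality, the elements of $q^{\alpha+1}$ have distinct types over the small set consisting of $q^\alpha$, $e$ and the parameters of $H$. So $(\dagger)$ applies to $q^{\alpha+1}$ and to its square. By $(\ddagger)$, $q^{\alpha+2}=V_{\alpha+2}$, which has more than $\lambda$ elements.

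Let $Z\subseteq q^{\alpha+2}$ have cardinality $\lambda$, and list it as $\{z_v:v\in q^{\alpha+1}\}$. The set $\{(v,u):u\mathrel\varepsilon z_v\}$ is a trace on the square of $q^{\alpha+1}$. By (H4)(ii), with $\rho(d)=\alpha+1$, the set $Z$ is a trace on $q_c$, and hence on $q^{\alpha+2}$. As $Z$ was arbitrary, this contradicts Lemma \ref{large}.
\end{proof}

\section{The existence of undefinable automorphisms}

We now construct from $\vartheta$ a sentence $\psi$ whose automorphisms correspond to hierarchies. We then determine when $L(Q^\psi)$ is compact.

\begin{notations}
1) Let $\mathfrak r$ be the structure on $r$ with the constants $\emptyset,q$ and the relations $a\in x$ and $\langle a,b\rangle\in x$. Conditions (H1)--(H4) form a first order sentence about $(\mathfrak r,\varepsilon,\prec,I)$. Replace the three new relations by functions, with the value $\emptyset$ meaning ``true'', and Skolemize. We get a finite set $\tau$ of function symbols and a quantifier free formula $\sigma(\bar y)$. We continue to write $I(\nu)$ for the corresponding atomic formula.

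2) A $\tau$-expansion of $\mathfrak r$ is \emph{good} if it satisfies $\forall\bar y\,\sigma$ and every $\nu$ satisfying $I(\nu)$ in it is finite. For $q\neq\emptyset$, a good expansion exists if and only if a hierarchy exists.

3) A \emph{place} is a pair $w=(g,\bar a)$, where $g\in\tau$ and $\bar a$ is a tuple of arguments from $r$. So a $\tau$-expansion is an assignment of values in $r$ to the places.

4) $X$ is the set, in the sense of $H$, of all interpretations of $\tau$ on $r$. For a coded $A\subseteq X$ put $A_{w,d}=\{\xi\in A:\xi(w)=d\}$.

5) $\Theta$ is the conjunction of the following first order statements, all true in the hereditarily finite sets for any choice of $q$.
\begin{itemize}
\item $H$ is a set structure. Boolean operations, unions of families and ranges of functions exist. The sets $r$ and $X$ exist.
\item Each $\xi\in X$ assigns a value to every place, and is determined by these values. $X$ is nonempty, and any one value of a member of $X$ can be changed arbitrarily.
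\item For $A\subseteq X$ and a place $w$, the sets $A_{w,d}$ exist, and so does the family of those which are nonempty.
\end{itemize}
\end{notations}

\begin{definition}
A coded family $P$ of subsets of $X$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] $P$ has at most two members.
\item[(b)] For some place $w$, every member of $P$ is a nonempty set on which $\xi(w)$ is constant, and different members give different values.
\item[(c)] For some $\nu\in r$ and some tuple $\bar a$ from $r$, $P$ is the range of a coded function with domain included in $\nu$, and every $\xi\in\bigcup P$ satisfies $I(\nu)\vee\neg\sigma(\bar a)$.
\end{enumerate}
We call $P$ \emph{disjoint} if its members are pairwise disjoint.
\end{definition}

\begin{definition}
The sentence $\psi$ describes a structure with three sorts $H,C,S$, given by unary predicates, as follows.
\begin{enumerate}
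\item[(1)] $(H,\in,q)\models\Theta$.
\item[(2)] $C$ is partitioned into two-element fibres $C_A$, indexed by the coded sets $A\subseteq X$.
\item[(3)] Each $s\in S$ has a domain, which is an admissible family $P$, and has values $s(A)\in C_A$ for $A\in P$. It is determined by its domain and values. Every admissible family is a domain.
\item[(4)] If the domain $P$ of $s$ is disjoint, then $s$ has a sum $\Sigma s\in C_{\bigcup P}$.
\item[(5)] For each $s$ and each $A$ in its domain, there is $s'$ with the same domain which differs from $s$ exactly at $A$. If the sums are defined, then $\Sigma s'\ne\Sigma s$.
\end{enumerate}
The vocabulary consists of the sorts, $\in$, $q$, and the graphs of the indexing, domain, value and sum maps.
\end{definition}

For $n\geq1$ there is a model $\mathfrak A_n$ of $\psi$ in which $H=V_\omega$ and $q=n$. In it $C_A=\{A\}\times\mathbb Z/2\mathbb Z$, the sort $S$ consists of all choices of values on admissible families, and $\Sigma$ adds the second coordinates.

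\begin{theorem}\label{negative}
If $\Sp(\vartheta)$ is bounded, then $L(Q^\psi)$ is not compact. If it is empty, then $L(Q^\psi)$ is not countably compact.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $\chi$ be the sentence of $L(Q^\psi)$ saying that $\psi$ holds, and that every automorphism which is the identity on $H$ and on the fibres over singletons is the identity on $C_X$. Each $\mathfrak A_n$ satisfies $\chi$. Indeed, such an automorphism fixes $C_A$ pointwise for every nonempty $A$, by induction on $|A|$, using sums over the families $\{A\setminus\{\xi\},\{\xi\}\}$.

We show that $\chi$ fails in any model of $\psi$ in which $q$ is infinite and $\mathfrak r$ has a good expansion $\mathfrak n$. Finite intersections of the sets $X_{w,\mathfrak n(w)}$ are infinite. So there is an ultrafilter $\mathcal U$ on the algebra of coded subsets of $X$ which contains all these sets and no singleton.

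Let $P$ be admissible. Then $P\cap\mathcal U$ is finite, and it is nonempty if and only if $\bigcup P\in\mathcal U$. This is clear in case (a). In case (b) it follows by intersecting with $X_{w,\mathfrak n(w)}$. In case (c) it is clear if $\bigcup P\notin\mathcal U$. If $\bigcup P\in\mathcal U$, then some $\xi\in\bigcup P$ agrees with $\mathfrak n$ at the finitely many places needed to evaluate $I(\nu)$ and $\sigma(\bar a)$. Since $\mathfrak n\models\sigma(\bar a)$, we get $\mathfrak n\models I(\nu)$. So $\nu$ and $P$ are finite, and the assertion follows.

Let $F$ be the identity on $H$, and let it exchange the two points of $C_A$ exactly when $A\in\mathcal U$. For $s$ with domain $P$, let $F(s)$ differ from $s$ exactly on $P\cap\mathcal U$. This element exists by (5) and is unique by (3). The map $F$ is an involution which preserves domains and values. By the previous paragraph and (5), it preserves sums. So $F$ is an automorphism, and it violates $\chi$.

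If $\Sp(\vartheta)$ is empty, let $\Gamma$ consist of $\chi$ and sentences saying that $q$ is infinite. If $\Sp(\vartheta)$ is bounded, choose $\eta\ge\omega$ with $\alpha+2\le\eta$ for all $\alpha\in\Sp(\vartheta)$. Let $\Gamma$ consist of $\chi$ and the following sentences in new constants:
\begin{itemize}
\item the $c_a$ for $a\in V_\eta$, and the $d_i$ for $i<|V_\eta|^+$, are distinct members of $q$;
\item $e\in r$, and $\langle c_a,c_b\rangle\in e$ or its negation, according as $a\in b$ or not;
\item for $Y\subseteq V_\eta$: $x_Y\in r$, and $c_a\in x_Y$ or its negation, according as $a\in Y$ or not.
\end{itemize}
In both cases every finite part of $\Gamma$ holds in an expansion of some $\mathfrak A_n$. By Lemma \ref{exists}, a model of $\Gamma$ would carry a hierarchy, and so would violate $\chi$.
\end{proof}

\begin{theorem}\label{positive}
Let $\alpha\in\Sp(\vartheta)$ and $\lambda=|V_\alpha|^+$, and assume $\D_\lambda$.\\
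1) If $|T|<\lambda$ and $N$ is generic, then every isomorphism between models of $\psi$ definable in $N$ is definable.\\
2) Every finitely satisfiable set of fewer than $\lambda$ sentences of $L(Q^\psi)$ has a model.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{positive}]
1) Let $F:(H,C,S)\to(H',C',S')$ be such an isomorphism. By Lemma \ref{base}, its restriction $f$ to $H$ is definable. We use two observations about an admissible family $P$ and an element $s$ with domain $P$.
\begin{enumerate}
\item[(i)] $F$ is definable on $\bigcup_{A\in P}C_A$, from the parameters $s$ and $F(s)$ and those defining $f$. Indeed $F(s(A))=F(s)(f(A))$, and the fibres have two elements.
\item[(ii)] $F(s)$ is the unique element with domain $f(P)$ whose value at each $f(A)$ is $F(s(A))$. If $P$ is disjoint, then $F(\Sigma s)=\Sigma F(s)$. So a definition of $F$ on the fibres over the members of $P$ gives one on $C_{\bigcup P}$, uniformly in $P$.
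\end{enumerate}

Let $J$ be the collection of coded $A\subseteq X$ such that $F$ is definable on $\bigcup_{B\subseteq A}C_B$. It is closed under subsets. It is closed under finite unions, by (ii) for the families $\{B\cap A,B\setminus A\}$. If $X\in J$, then $F$ is definable on $C$, and by (ii) also on $S$. So assume that $X\notin J$. Then $C$ is infinite, and hence so are $X$ and $q$.

\begin{claim}\label{values}
For each place $w$ there is a finite $K\subseteq r$ with $\{\xi:\xi(w)\notin K\}\in J$.
\end{claim}

Let $E$ consist of the pairs $(t,t')\in C_A\times C'$, where $A$ is nonempty and $\xi(w)$ is constant on $A$. Let $\pr(t,t')$ be this constant value. For $P$ satisfying (b) with respect to $w$, let $E_P$ consist of the pairs with $A\in P$. This family is free. By (i), Lemma \ref{local} applies to the part of the graph of $F$ in $E$. Let $K$ be the resulting finite set. If $B\subseteq\{\xi:\xi(w)\notin K\}$, the nonempty sets $B_{w,d}$ form a disjoint admissible family with union $B$. Now (ii) proves the claim.

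\begin{claim}\label{complete}
Suppose that $\nu\in r$ is infinite, that $A\subseteq X$ is coded, and that every $\xi\in A$ satisfies $I(\nu)\vee\neg\sigma(\bar a)$. Then $A\in J$.
\end{claim}

Let $E=\nu\times\bigl(\bigcup_{B\subseteq A}C_B\bigr)\times C'$, with the first projection. For a coded function $x$ from a subset of $\nu$ to subsets of $A$, let $E_x=\{(d,t,t'):t\in C_{x(d)}\}$. This family is free. Let $U=\{(d,t,t')\in E:t'=F(t)\}$. The range of $x$ is admissible by (c), so $U\cap E_x$ is definable by (i). By Lemma \ref{local}, $U$ is definable above some $d\in\nu$. This proves the claim.

Choose an ultrafilter $\mathcal U$ on the coded subsets of $X$ which is disjoint from $J$. By Claim \ref{values}, each place $w$ has a unique value $\mathfrak n(w)$ with $X_{w,\mathfrak n(w)}\in\mathcal U$. This defines a $\tau$-expansion $\mathfrak n$ of $\mathfrak r$. A quantifier free statement true in $\mathfrak n$ involves finitely many places, so it is true in all members of some set in $\mathcal U$. By Claim \ref{complete} with $\nu=q$, it follows that $\mathfrak n\models\sigma(\bar a)$ for every $\bar a$. By the same claim, every $\nu$ with $\mathfrak n\models I(\nu)$ is finite. Thus $\mathfrak n$ is good, contrary to Lemma \ref{none}.

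2) This deduction is standard [MS, \S1]. Let $\Gamma$ be the given set. For each finite $\Delta\subseteq\Gamma$ choose a model of $\Delta$ in the vocabulary of $\Gamma$. Add a second sort consisting of all unary functions on it, with evaluation. Letting function variables range over this sort translates each formula $\varphi$ of $L(Q^\psi)$ into a first order formula $\varphi^*$. Let $T$ be the theory of an ultraproduct of these structures satisfying $\varphi^*$ for all $\varphi\in\Gamma$, and let $N$ be a generic model of $T$.

In $N$, every definable function on the first sort is represented in the second sort. By induction, $\varphi$ and $\varphi^*$ agree whenever the free function variables are given represented values. At a step using $Q^\psi$, the model of $\psi$ in question is definable in $N$ by the induction hypothesis, so by 1) all its automorphisms are represented. Hence the first sort of $N$ is a model of $\Gamma$.
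\end{proof}

\section{A characterization of the compactness statements}

It remains to translate the last two theorems into the L\'evy hierarchy.

\begin{theorem}\label{main}
1) For every first order sentence $\psi$, the compactness of $L(Q^\psi)$ is equivalent in ZFC to a $\Pi_3$ sentence.\\
2) From every $\Pi_3$ sentence $\Phi$ one can compute a first order sentence $\psi$ for which ZFC proves both of the following. If $L(Q^\psi)$ is compact, then $\Phi$ holds. If $\Phi$ and $\D$ hold, then $L(Q^\psi)$ is compact.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
1) Satisfaction for $L(Q^\psi)$ is computed correctly in $V_\gamma$ for every limit $\gamma>\omega$. So ``$\Gamma$ has a model'' and ``every finite subset of $\Gamma$ has a model'' each hold if and only if they hold in some such $V_\gamma$. They are therefore $\Sigma_2$ properties of $\Gamma$. The statement that the second implies the first for all $\Gamma$ is $\Pi_3$.

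2) Write $\Phi$ as $\forall x\exists y\,\Phi_0(x,y)$, where $\Phi_0$ is $\Pi_1$. Let $\vartheta$ be the conjunction of $\Phi$ with three statements: there is an infinite ordinal, there is no largest ordinal, and every set is equinumerous with an ordinal. These three hold in $V_\alpha$ exactly when $\alpha=\beth_\alpha$. In that case $V_\alpha$ consists of the sets of hereditary cardinality less than $\alpha$, and so it is $\Sigma_1$-elementary in $V$ by L\'evy's theorem.

It follows that $\Phi$ holds if $\Sp(\vartheta)$ is unbounded. Conversely, if $\Phi$ holds, there are arbitrarily large $\alpha=\beth_\alpha$ such that each $x\in V_\alpha$ has a witness $y\in V_\alpha$. These ordinals belong to $\Sp(\vartheta)$. So $\Phi$ is equivalent to the unboundedness of $\Sp(\vartheta)$. Let $\psi$ be constructed from $\vartheta$ as in section 5, and apply Theorems \ref{negative} and \ref{positive}.
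\end{proof}

The sentence $V=L$ is $\Pi_2$ and implies $\D$. So we get:

\begin{conclusion}\label{VL}
There is a first order sentence $\psi$ such that ZFC proves: $L(Q^\psi)$ is compact if and only if $V=L$.
\end{conclusion}

This logic is compact in $L$, and ceases to be compact when a Cohen real is added. Hence:

\begin{conclusion}
If ZFC is consistent, no property of $\psi$ which is provably invariant under set forcing is provably equivalent to the compactness of $L(Q^\psi)$. By Shoenfield's theorem, this excludes all $\Sigma^1_2$ and all $\Pi^1_2$ criteria.
\end{conclusion}

\begin{example}
Take $\Phi$ to be the continuum hypothesis. Set forcing preserves $\D$, because it preserves the diamonds above its cardinality. So in every set generic extension of $L$, the resulting logic is compact if and only if $2^{\aleph_0}=\aleph_1$. Its compactness can be destroyed and restored by forcing any finite number of times.
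\end{example}

\begin{example}
The existence of a proper class of measurable cardinals is a $\Pi_3$ statement. So there is $\psi$ such that the compactness of $L(Q^\psi)$ implies this statement in ZFC, and is equivalent to it under $\D$.
\end{example}

\begin{example}
Let $\vartheta$ say that $\omega$ exists and is the largest ordinal. Then $\Sp(\vartheta)=\{\omega+1\}$, so by Theorem \ref{negative} the logic $L(Q^\psi)$ is not compact. If $V=L$, then by Theorem \ref{positive} it is compact for sets of at most $\aleph_1$ sentences. Thus ZFC, if consistent, does not prove that a countably compact automorphism quantifier is compact.
\end{example}

\end{document}
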